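# Sound Propagation at All Wavelengths in Elongated Bose-Einstein Condensed Clouds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study waves travelling along a Bose-Einstein condensed cloud of arbitrary cross section, using Gross-Pitaevskii theory with neither the Thomas-Fermi nor the long-wavelength approximation. We prove that the phase velocity of every mode is bounded below by an averaged sound velocity with a boundary term, minimized over all parts of the cross section. For a wide pipe with hard walls we determine the phonon branch, and show that the bound is asymptotically sharp when the cross section is convex. The Landau critical velocity then equals the sound velocity if the curvature of the wall is everywhere less than the ratio of perimeter to area, and is lower if the curvature anywhere exceeds this ratio.

PACS numbers: 03.75.Kk, 67.85.De

Andrews *et al.* launched density pulses along a cigar-shaped condensate of Na atoms and measured their speed [1], and sound has since been studied in optical boxes with steep walls [2]. In a uniform gas of density $n$, atomic mass $m$ and interaction strength $U_0$, the sound velocity $(nU_0/m)^{1/2}$ has two meanings. It is the speed of long waves, and it is the smallest phase velocity of any excitation, that is, the Landau critical velocity $v_L$. Kavoulakis and Pethick showed that in an elongated cloud long waves travel with $c^2=\bar nU_0/m$, where $\bar n$ is the mean density over the cross section [3]. Their result allows any transverse confinement, but assumes the Thomas-Fermi approximation and wavelengths much greater than the width of the cloud.

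The first assumption is removed by the thermodynamic formula $mc^2=\sigma\,d\mu/d\sigma$, where $\sigma$ is the number of particles per unit length and $\mu$ is the chemical potential [5]. Less is known at finite wavelength. The dispersion has been calculated in the hydrodynamic approximation [4,6], and numerically or variationally for harmonic traps [7,8], where $v_L$ can lie far below $c$ [7]. A single flat hard wall binds a phonon [9,10], but Anglin found numerically that this does not lower the critical velocity [9].

In this Letter we extend the averaging law of Ref. [3] to all wavelengths. Our main result, Eq. (7), is a lower bound on all phase velocities, valid for any trap and any density, and involving only equilibrium density profiles. We then solve the problem for a wide pipe, Eqs. (12)–(15), and find that the bound gives the critical velocity correctly, including the first correction due to the wall. To our knowledge neither the bound nor the dependence on the shape of the pipe has been obtained before.

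Consider a condensate that is uniform in the $z$-direction. Its cross section is a connected open set $\Omega$, with hard walls on its boundary, if there is one. The transverse potential $V$ is continuous and bounded below, and tends to infinity at large distances if $\Omega$ is unbounded. Integrals and gradients refer to the transverse coordinates, and we put $\hbar=m=U_0=1$ except when stating results. For $\mu$ above the lowest single-particle level, the ground state is the positive solution of

$$-\tfrac12\nabla^2\psi+(V+\psi^2-\mu)\psi=0. \tag{1}$$

Let $n=\psi^2$, $\sigma=\int n$ and $L=-\frac12\nabla^2+V+3n-\mu$. The operator $L$ is positive and its inverse preserves positivity, so $\chi=\partial\psi/\partial\mu=L^{-1}\psi$ is positive. We define the local compressibility $q=\partial n/\partial\mu=2\psi\chi$ and the ratio $w=\chi/\psi$. The thermodynamic sound velocity is

$$c^2=\int n\Big/\int q. \tag{2}$$

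In the Thomas-Fermi approximation $q=1$ inside the cloud and $q=0$ outside, which gives the result of Ref. [3].

Write the wave function as $\psi(1+s+i\theta)e^{-i\mu t}$, and consider small disturbances with axial wave number $k>0$. Put $\kappa=k^2/2$, $(f,g)=\int nfg$ and $D=-(2n)^{-1}\nabla\cdot n\nabla$. The Bogoliubov equations are $\dot s=(D+\kappa)\theta$ and $-\dot\theta=(D+2n+\kappa)s$, so the lowest frequency is given by

$$\omega^2(k)=\min_s\frac{(s,(D+2n+\kappa)s)}{(s,(D+\kappa)^{-1}s)}. \tag{3}$$

The equation $L\chi=\psi$ becomes $(D+2n)w=1$, and $v_L=\inf_k\omega(k)/k$.

We first dispose of long waves. The zero eigenvalue of $D$ is simple and isolated, so $\kappa(D+\kappa)^{-1}$ is analytic at $\kappa=0$, where it reduces to the projector on constants. By Eq. (3), $\kappa/\omega^2$ is thus the largest eigenvalue of an analytic family of operators that has rank one at $\kappa=0$, with optimal function $s=w$. To first order in $\kappa$ we may evaluate the quotient at $s=w$:

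$$\frac{\kappa}{\omega^2}=\frac{(\int nw)^2/\sigma+\kappa I/2}{\int nw+\kappa\int nw^2}+O(\kappa^2),\qquad I=\sup_\tau\frac{[\int(q-n/c^2)\tau]^2}{\int n|\nabla\tau|^2}. \tag{4}$$

Since $\int nw=\sigma/2c^2$, it follows that

$$\omega^2=c^2k^2+\beta k^4+O(k^6),\qquad \beta=\frac{c^4}{\sigma}\Big(\int nw^2-c^2I\Big). \tag{5}$$

In particular $v_L\le c$. With the Thomas-Fermi profile of radius $R$ in a harmonic trap, the term containing $I$ gives the known coefficient $-c^2R^2/48$ [4].

We now turn to arbitrary wavelengths. For a bounded region $E$ with smooth boundary, whose closure lies in $\Omega$, define

$$mc_E^2=\frac{\int_E n}{\int_E q},\qquad p_E=\frac{\oint_{\partial E}q}{\int_E q}. \tag{6}$$

Thus $c_E$ is the averaged sound velocity of the part $E$ alone, and $p_E$ is its ratio of perimeter to area, both measured with the weight $q$. We shall prove that, for every $k$,

$$\boxed{\ \frac{\omega(k)}{k}\ \ge\ v_*\equiv\inf_E\left\{\Big[c_E^2+\Big(\frac{\hbar p_E}{4m}\Big)^2\Big]^{1/2}+\frac{\hbar p_E}{4m}\right\}\ } \tag{7}$$

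so that $v_*\le v_L\le c$. A mode can therefore be slow only if some part of the cloud has both a small averaged sound velocity and a short boundary. The passage from regions to functions in the proof is the one Cheeger used for the Laplacian [11].

For $v>0$ consider the quadratic form

$$Q=(s,(D+2n+\kappa)s)+(\theta,(D+\kappa)\theta)-2vk\,(s,\theta). \tag{8}$$

Minimizing over $\theta$ and comparing with Eq. (3), one sees that $\omega(k)\ge vk$ if and only if $Q\ge0$ for all real $s$ and $\theta$. Put $s=wf$ and $\theta=g/vk$. Since $(D+2n)w=1$, integration by parts gives $2(s,(D+2n)s)=\int nw^2|\nabla f|^2+\int qf^2$, and hence

$$2Q=\int n\Big[w^2|\nabla f|^2+k^2w^2f^2+\frac{|\nabla g|^2}{v^2k^2}+\frac{g^2}{v^2}\Big]-\int q\,(2fg-f^2). \tag{9}$$

To establish $Q\ge0$ it suffices to consider $C^1$ functions $f$ and $g$ of compact support, since these are dense in the form domain.

The condition $v\le v_*$ says that $v^2-vp_E/2\le c_E^2$ for every $E$, or

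$$\int_Eq\le \frac1{v^2}\int_En+\frac1{2v}\oint_{\partial E}q.$$

Apply this to the level sets of a smooth function $\tau\ge0$ of compact support, and integrate over the level. The coarea formula gives

$$\int q\tau\le\frac1{v^2}\int n\tau+\frac1{2v}\int q|\nabla\tau|. \tag{10}$$

By approximation, Eq. (10) extends to Lipschitz functions of compact support, and conversely it implies $v\le v_*$.

Now choose $\tau=\max(2fg-f^2,0)$. Where $\tau>0$ we have $\tau=g^2-(g-f)^2$ and $\nabla\tau=2f\nabla g+2(g-f)\nabla f$. The elementary inequalities

$$\frac{2w}{v}|f||\nabla g|\le k^2w^2f^2+\frac{|\nabla g|^2}{v^2k^2},\qquad \frac{2w}{v}|g-f||\nabla f|\le w^2|\nabla f|^2+\frac{(g-f)^2}{v^2}$$

show that, almost everywhere,

$$\frac{\tau}{v^2}+\frac wv|\nabla\tau|\le w^2|\nabla f|^2+k^2w^2f^2+\frac{|\nabla g|^2}{v^2k^2}+\frac{g^2}{v^2}. \tag{11}$$

Multiply by $n$ and integrate. Since $q=2nw$, Eq. (10) shows that the first integral in Eq. (9) is at least $\int q\tau$, which in turn is at least the second integral. Thus $Q\ge0$ for all $k$, and Eq. (7) is proved.

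To see how good the bound is, we consider a pipe with $V=0$ and a bounded, smooth cross section of fixed shape and size $R$. Let $c_0^2=\mu/m$ and $\lambda=\hbar/mc_0$, and suppose that $\epsilon=\lambda/R$ is small. Denote the area by $A$, the perimeter by $P$, their ratio by $p=P/A$, and the curvature of the wall by $H$, with maximum $H_m$. We shall establish four results. The sound velocity is

$$c^2=c_0^2\big[1-\tfrac12\lambda p+O(\epsilon^2)\big]=\frac{\bar nU_0}{m}\big[1+\tfrac12\lambda p+O(\epsilon^2)\big], \tag{12}$$

where $\bar n=\sigma/A$. The dispersion coefficient is

$$\beta=\frac{\hbar^2}{4m^2}\big[1-S+O(\epsilon)\big],\qquad S=\frac1A\int|\nabla u|^2, \tag{13}$$

where $\nabla^2u=p$ in $\Omega$ and the outward normal derivative of $u$ is 1 on the wall. For shorter waves, with $\lambda Rk^2$ fixed,

$$\omega^2=c_0^2\big[k^2+\Lambda(\lambda k^2/2)+O(\epsilon^3/\lambda^2)\big]+\frac{\hbar^2k^4}{4m^2}, \tag{14}$$

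where $\Lambda(\kappa)=\min_\phi[\int|\nabla\phi|^2-\kappa\oint\phi^2]/\int\phi^2$ is the lowest Robin eigenvalue of the cross section. Finally, if the cross section is convex,

$$\boxed{\ v_L^2=c_0^2\big[1-\tfrac12\lambda\max(p,H_m)+o(\epsilon)\big]\ } \tag{15}$$

and the same formula holds for $v_*^2$. If $H_m<p$, then $v_*=v_L=c$ exactly for all sufficiently small $\epsilon$.

We begin with the ground state, and set $\mu=1$, so that $c_0=\lambda=1$. The letter $C$ will denote constants independent of $R$. Let $d$ be the distance from the wall, and fix $\eta_0$ so small that $d$ is smooth for $d\le3\eta_0R$. Let $\tilde d$ be a smooth nondecreasing function of $d$ that equals $d$ for $d\le\eta_0R$ and is constant for $d\ge2\eta_0R$, with $|\nabla\tilde d|\le1$ and second derivatives $O(\epsilon)$. Put

$$T=\tanh\tilde d,\quad T'=1-T^2,\quad \chi_0=\tfrac12(T+\tilde dT'),\quad B=Te^{-\tilde d},$$

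and $L_0=-\frac12\nabla^2+3T^2-1$. At a flat wall $T$ and $\chi_0$ would be exactly $\psi$ and $\chi$, and one would have $L_0B=(2T^3-T^2-T/2+1)e^{-d}\ge\frac34e^{-d}$. For the actual wall,

$$-\tfrac12\nabla^2T+T^3-T=O(\epsilon e^{-\tilde d}),\quad L_0\chi_0=T+O(\epsilon e^{-\tilde d}),\quad L_0B\ge(\tfrac34-C\epsilon)e^{-\tilde d}. \tag{16}$$

Indeed, the terms containing $\nabla^2\tilde d$ are $O(\epsilon e^{-\tilde d})$. Those containing $1-|\nabla\tilde d|^2$ occur only where $\tilde d\ge\eta_0R$. There they are smaller still in the first two relations, and nonnegative in the third.

For a large fixed $M$ and small $\epsilon$, Eq. (16) shows that $T\pm M\epsilon B$ are positive super- and subsolutions of Eq. (1). The positive solution is unique [12], so $|\psi-T|\le M\epsilon B$. Consequently $LB\ge\frac12e^{-\tilde d}$ and $L(\chi-\chi_0)=O(\epsilon e^{-\tilde d})$, and the maximum principle gives $|\chi-\chi_0|\le C\epsilon B$.

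We may now replace $\tilde d$ by $d$ in $T$, at the cost of errors exponentially small in $R$. With $\Delta=T^2(\epsilon e^{-d}+\epsilon^2)$ and $j(d)=(T-dT')/2$, we obtain

$$n=T^2+O(\Delta),\qquad q=T^2+j'+O(\Delta),\qquad j'=dTT', \tag{17}$$

and $\frac12-C\epsilon\le w\le1+C\epsilon$. The function $j$ increases from 0 to $1/2$, and satisfies

$$0\le\tfrac12T^2-j\le CT^2e^{-d},\qquad \int_0^d y\,j'(y)\,dy\le CT^2. \tag{18}$$

Here we have used $T^2-2j=(1-T)(d+dT-T)$. Near the wall the curve $d=y$ has length $P+O(y)$, and $\int\Delta=O(1)$. Hence $\sigma=A-P+O(1)$ and $\int q=\sigma+P/2+O(1)$, which proves Eq. (12).

The other results rest on the fact that the excess compressibility $j'$ acts as a superposition of sharp walls at different depths. Let $Y=\eta R$, with $\eta\ll\eta_0$ fixed. For $0\le y\le Y$, the map $\Phi_y(\mathbf x)=\mathbf x+y\nabla\tilde d$ is a diffeomorphism of $\Omega$ onto the region $d>y$. It moves points by at most $y$, and its Jacobian matrix is $1+O(\epsilon y)$. Put $\tau_y=\tau\circ\Phi_y$ and

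$$G[\tau]=\oint_{\partial\Omega}\tau-p\int\tau.$$

We claim that, for all Lipschitz $\tau$,

$$\int\Big(q-\frac n{c^2}\Big)\tau=\int_0^Y j'(y)\,G[\tau_y]\,dy+O\Big(\epsilon\int n|\nabla\tau|\Big). \tag{19}$$

A change of variables shows that the integral over $y$ is the integral of $\tau$ against a function $j'-pj+O(\Delta)$. By Eqs. (12), (17) and (18), $q-n/c^2$ has the same form. Both functions integrate to zero. The error in Eq. (19) is therefore at most $C\int\Delta|\tau-\bar\tau|$, where $\bar\tau$ is any constant, and we take it to be the mean of $\tau$ over $d>Y$. The trace and Poincaré inequalities give, uniformly for $0\le y\le Y$,

$$\oint_{d=y}|\tau-\bar\tau|\le C\int_{d>y}|\nabla\tau|,\qquad \epsilon\int_{d>y}|\tau-\bar\tau|\le C\int_{d>y}|\nabla\tau|. \tag{20}$$

Multiply the first by $\epsilon T^2(y)e^{-y}$ and the second by $\epsilon\,dT^2/dy$, add, and integrate over $y$. The result is $\int\Delta|\tau-\bar\tau|\le C\epsilon\int T^2|\nabla\tau|$, which proves Eq. (19). We also note that, by Eqs. (17) and (18), any $\tau\ge0$ satisfies

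$$\int_0^Ydy\,j'(y)(1+C\epsilon y)\int_{d>y}\tau\ \le\int(j+C\epsilon T^2)\tau\ \le(\tfrac12+C\epsilon)\int n\tau. \tag{21}$$

The dispersion coefficient now follows quickly. By Green's theorem $G[\tau]=\int\nabla u\cdot\nabla\tau$. The first derivatives of $u$ are $O(1)$ and its second derivatives are $O(\epsilon)$, so Eq. (19) becomes

$$\int(q-n/c^2)\tau=\int\big[j\nabla u+O(\epsilon n)\big]\cdot\nabla\tau.$$

The Schwarz inequality gives $I\le AS[1+O(\epsilon)]/4$, and the choice $\tau=u$ gives the reverse inequality. Since $\int nw^2/\sigma=\frac14+O(\epsilon)$, Eq. (5) yields Eq. (13).

Next let $\kappa R$ be fixed. Equation (14) is equivalent to

$$\frac{k^2}{\omega^2}=1-\frac{\Lambda(\kappa)+\kappa^2}{2\kappa}+O(\epsilon^2). \tag{22}$$

In Eq. (9) take $v=1+O(\epsilon)$ and $f=g=\phi$, where $\phi$ is the Robin eigenfunction, normalized to have maximum 1. It varies on the scale $R$, so Eq. (17) gives $\int(q-n)\phi^2=\frac12\oint\phi^2+O(1)$ and

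$$2Q=\Big[\frac1{v^2}-1+\frac{\Lambda+\kappa^2}{2\kappa}\Big]\int\phi^2+O(1).$$

Since $\int\phi^2$ is of order $\epsilon^{-2}$, this proves the lower bound on $k^2/\omega^2$ in Eq. (22).

For the upper bound, drop the term in $|\nabla f|^2$ from Eq. (9) and minimize over $f$ at each point, using

$$k^2w^2f^2+2w(g-f)^2\ge \frac{k^2w^2g^2}{1+\kappa w}\ge\Big(\frac\kappa2-C\epsilon^2\Big)g^2.$$

This gives

$$2Q\ge\int n\Big[\frac{|\nabla g|^2}{2\kappa v^2}+\Big(\frac1{v^2}+\frac\kappa2-C\epsilon^2\Big)g^2\Big]-\int qg^2. \tag{23}$$

Put $\kappa'=\kappa(1+M\epsilon)$. By the definition of $\Lambda$,

$$G[g_y^2]\le\frac1{\kappa'}\int|\nabla g_y|^2+\Big(-\frac{\Lambda(\kappa')}{\kappa'}-p\Big)\int g_y^2.$$

The last coefficient is $O(\epsilon)$, and it is nonnegative, as a constant trial function shows. Also $\Lambda(\kappa')=\Lambda(\kappa)+O(\epsilon^3)$, by scaling and the concavity of $\Lambda$. Using Eqs. (12), (19) and (21), together with $\epsilon|\nabla g^2|\le|\nabla g|^2+\epsilon^2g^2$, we find

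$$\int qg^2\le\frac{1+C\epsilon}{2\kappa'}\int n|\nabla g|^2+\Big(1-\frac{\Lambda(\kappa)}{2\kappa}+C_M\epsilon^2\Big)\int ng^2, \tag{24}$$

where only $C_M$ depends on $M$. For large fixed $M$, the gradient term in Eq. (23) dominates that in Eq. (24). Then $Q\ge0$ when $v^{-2}$ exceeds $1-(\Lambda+\kappa^2)/2\kappa$ by a sufficiently large multiple of $\epsilon^2$. This completes the proof of Eq. (14).

We come finally to the critical velocity. Put $K_0=\max(p,H_m)$. The inequality $v_L\le c$ gives $v_L^{-2}\ge1+p/2-O(\epsilon^2)$. For large $\kappa R$ one has $\Lambda\le-\kappa^2-H_m\kappa+o(\kappa/R)$ [13]. This follows from a trial function proportional to $e^{-\kappa d}$ and concentrated near the point of greatest curvature, because the element of area contains the factor $1-Hd$. Letting first $\epsilon\to0$ and then $\kappa R\to\infty$ in Eq. (22), we conclude that

$$v_L^{-2}\ge1+K_0/2-o(\epsilon). \tag{25}$$

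For the opposite inequality we use Eq. (7) and two known properties of smooth convex plane regions:

(i) $\Omega$ minimizes the perimeter minus $K_0$ times the area among all its subsets [14].

(ii) If $H_m\le p$, there is a $C^1$ vector field $\mathbf X$ in $\Omega$ with $\nabla\cdot\mathbf X=p$ and $|\mathbf X|<1$. It is the horizontal part of the unit normal to a graph of constant mean curvature over $\Omega$ [15].

From these we shall deduce that, for Lipschitz $\tau\ge0$,

$$G[\tau]\le\int\big[1-\alpha\min(\epsilon d,1)\big]|\nabla\tau|+(K-p)\int\tau, \tag{26}$$

with $0<\alpha\le1$ independent of $R$. This holds whenever $KR$ is fixed and $K>K_0$, and it also holds with $K=p$ if $H_m<p$.

In the first case, apply (i) to the complements of the level sets of $\tau$. This gives $\oint\tau\le\int|\nabla\tau|+K_0\int\tau$. The divergence theorem for the field $-\max(1-d/Y,0)\nabla d$ gives

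$$\oint\tau\le\int\big[1-\min(\epsilon d,1)\big]|\nabla\tau|+C\epsilon\int\tau.$$

Averaging the two inequalities with weights $1-\alpha$ and $\alpha$, for small $\alpha$, yields Eq. (26).

In the second case, the outward flux of $\mathbf X$ through the curve $d=y$ tends to $pA=P$ as $y\to0$. Since $|\mathbf X|<1$, its normal component tends to 1 in the mean, and so $G[\tau]=\int\mathbf X\cdot\nabla\tau\le\int|\mathbf X||\nabla\tau|$. By continuity, $|\mathbf X|$ is bounded away from 1 for $d\ge Y$. For $d\le Y$ consider also the field $-\gamma\nabla d$, where

$$\gamma=\frac{1-p(d-Hd^2/2)}{1-Hd}=1-(p-H)d+O(\epsilon^2d^2).$$

Its divergence is $p$. For small $\eta$ we have $0\le\gamma\le1-\alpha_1\epsilon d$ with $\alpha_1>0$, and

$$G[\tau]\le\int_{d<Y}\gamma|\nabla\tau|+\Big[\oint_{d=Y}\gamma\tau-p\int_{d>Y}\tau\Big].$$

The bracket vanishes for constant $\tau$, so by Eq. (20) it is at most $C\int_{d>Y}|\nabla\tau|$. Averaging the two bounds on $G$, with a small fixed weight on the second, again yields Eq. (26).

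Now apply Eq. (26) to $\tau_y$ and insert the result in Eq. (19). With Eq. (21) we obtain

$$\int\Big(q-\frac n{c^2}\Big)\tau\le\int\Big\{j\big[1-\alpha\min(\epsilon d,1)\big]+C\epsilon T^2\Big\}|\nabla\tau|+(K-p)(\tfrac12+C\epsilon)\int n\tau. \tag{27}$$

By Eqs. (17) and (18), $q/2\ge j+j'/2-C\epsilon T^2$. The quantity in braces is thus at most $q/2$, provided

$$\frac{d}{\sinh2d}+\frac{\alpha j}{T^2}\min(\epsilon d,1)\ge2C\epsilon. \tag{28}$$

Let $d_0=\max(2,8C/\alpha)$. For small $\epsilon$ the first term suffices when $d\le d_0$. The second suffices when $d\ge d_0$, since there $j\ge1/4$. Hence Eq. (10) holds with

$$v^{-2}=c^{-2}+(K-p)(\tfrac12+C\epsilon),$$

where we have used $v\le1$. If $H_m<p$ we may take $K=p$, and then $v_*=v_L=c$. In general, $KR$ may be taken arbitrarily close to $K_0R$, so $v_L^{-2}\le v_*^{-2}\le1+K_0/2+o(\epsilon)$. Together with Eq. (25), this proves Eq. (15).

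Let us illustrate these results. The constant $S$ depends on the shape of the pipe but not on its size, so the healing layer changes the dispersion of the longest waves by a finite factor however wide the pipe is. For a circle $S=1/2$, and $\beta$ tends to half its bulk value. For an ellipse with semi-axes $a_1\gg a_2$, the Schwarz inequality applied to $G[x^2]$, with $x$ along the major axis, gives $S\ge[1-o(1)]\,a_1^2/9\pi^2a_2^2$. The dispersion of a sufficiently flattened pipe thus has the opposite sign to that of the bulk gas.

The condition $H_m<p$ holds for a circle, and for ellipses with $a_2/a_1$ greater than about 0.61. Wide pipes of these shapes have no excitation slower than sound. In a flatter ellipse, waves running along the two ridges of greatest curvature are slower than sound. The same geometrical threshold governs capillary surfaces in the absence of gravity [15,16].

Equation (7) also applies to soft traps. As an estimate only, take $E$ to be a thin shell at the edge of a Thomas-Fermi cloud, where the confining force is $F$, and use the Thomas-Fermi forms of $n$ and $q$. Minimizing over the thickness of the shell gives $(\hbar F/m^2)^{1/3}$, which is the scale of the surface critical velocity found in Ref. [9]. We have not proved that the bound is sharp in this regime. Nor have we treated walls with corners, or the nonlinear evolution of pulses. Since the shapes of optical boxes can be varied, the sign change in Eq. (13) and the threshold in Eq. (15) are natural targets for experiment.
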